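\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\L{\mathbf L}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\A{\mathcal A}
\def\TV{\mathrm{Tot.Var.}}
\def\step#1{\medskip\noindent{\bf #1.}\ }
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{\bf Monotonicity of the Kernel is Necessary and Sufficient\\
for Entropy Admissibility in Nonlocal Traffic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conservation laws whose flux is a nonincreasing function of finitely many
averages of the density ahead. The averages are formed with dilations of one kernel
$w\ge0$. We prove that the local limit is the entropy solution for every such flux
if and only if $w$ is nonincreasing. Given any other kernel, however small its defect
of monotonicity, we construct a flux and a family of solutions with uniformly bounded
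variation, converging strongly to a shock that violates the entropy condition.
The shock layer is periodic in time. If $w$ has compact support, these solutions can
be generated by a single Riemann datum.
\end{abstract}

\section{Introduction}

Let the density of cars $\rho=\rho(t,x)$ evolve according to
\begin{equation}\label{NL}
\rho_t+F(\rho,q_1,\ldots,q_n)_x=0,\qquad q_i=A_{\ve h_i}\rho,
\end{equation}
where $h_1,\ldots,h_n>0$ are look-ahead distances, called \emph{horizons}, and
\[
A_h\rho(x)\doteq\int_0^\infty w(s)\,\rho(x+hs)\,ds .
\]
Our assumptions are the following.
\begin{itemize}
\item[\bf(A1)] {\it The kernel $w:\,]0,\infty[\,\to\R_+$ is right continuous, has bounded
variation, and satisfies $\int_0^\infty w\,ds=1$.}
\item[\bf(A2)] {\it The flux $F:\R^{1+n}\to\R$ is Lipschitz continuous, and
nonincreasing in each of the variables $q_1,\ldots,q_n$.}
\end{itemize}
Thus drivers only look forward, and more cars ahead never increase the flow.
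After truncation outside the relevant range of densities, this class contains the
flux $\rho\,v(q)$ studied by Bressan and Shen \cite{BS1,BS2}, and the fluxes
$g(\rho)v(q)$ of \cite{CG,SK}. Several horizons describe drivers who anticipate on
several length scales, as in the car-following models of \cite{FHL}.
The formal limit of \eqref{NL} as $\ve\to0$ is
\begin{equation}\label{CL}
\rho_t+f(\rho)_x=0,\qquad f(\rho)\doteq F(\rho,\rho,\ldots,\rho).
\end{equation}

Whether this limit selects the entropy solution was asked in \cite{ACT}.
The examples in \cite{CCS} show that in general it does not, but their kernels
do not look exclusively ahead in the sense of (A2). For the flux $\rho\,v(q)$,
with $v$ decreasing, the main positive results are these.
\begin{itemize}
\item[(a)] For $w(s)=e^{-s}$, uniform BV bounds were proved in \cite{BS1}, and
the admissibility of the limit in \cite{BS2}. Data touching the vacuum were treated
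in \cite{CCDKP}.
\item[(b)] For every nonincreasing kernel, strong limits are entropy admissible
\cite{CCMS}. Strong compactness of the averages is known for convex kernels
\cite{CCMS} and for strictly decreasing ones \cite{CDH}.
\item[(c)] For every nonincreasing kernel, weak$^*$ convergence to the entropy
solution was obtained by Keimer and Pflug \cite{KP}, by means of viscosity solutions.
They also allow a second average, taken behind the driver.
\end{itemize}

All these results assume that $w$ is nonincreasing, and there are two reasons to
suspect that the assumption is only technical. First, it is not needed for the linear
stability of constant states. For this it suffices that
$\int w(s)\sin(\xi s)\,ds\ge0$ for $\xi>0$, which holds for the non-monotone kernel
$\frac13(1+2s)e^{-s}$. Second, under (A1)--(A2) every continuous traveling wave
is admissible. Indeed, consider a wave with speed $\lambda$ and limits $\rho^->\rho^+$,
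and let $\rho^+<k<\rho^-$. At the rightmost point where $\rho=k$ one has $q_i\le k$,
hence $F\ge f(k)$. Since $F-\lambda\rho$ is constant, this gives Oleinik's inequality
$f(k)-\lambda k\le f(\rho^+)-\lambda\rho^+$. The case $\rho^-<\rho^+$ is symmetric.

We show that monotonicity is nevertheless the exact condition. Solutions of \eqref{NL}
are defined in Section~\ref{s2}, where they are shown to exist and to be unique for all
bounded initial data.

\medskip\noindent{\bf Theorem 1.} {\it Let $w$ satisfy {\bf(A1)}. The following are equivalent.
\begin{itemize}
\item[(i)] The kernel $w$ is nonincreasing.
\item[(ii)] For all horizons and every flux satisfying {\bf(A2)}, the following holds.
If $\ve\to0$ and the initial data $\bar\rho_\ve$ converge weakly$^*$ in $\L^\infty$ to
$\bar\rho$, then for every $t\ge0$ the solutions $\rho_\ve(t,\cdot)$ of \eqref{NL}
converge weakly$^*$ to the entropy solution of \eqref{CL} with datum $\bar\rho$.
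\item[(iii)] For all horizons and every flux satisfying {\bf(A2)}, the following holds.
If $\ve\to0$ and a sequence of solutions of \eqref{NL} with
\begin{equation}\label{BV}
\sup_{\ve,\,t}\ \Big(\|\rho_\ve(t,\cdot)\|_{\L^\infty}+\TV\{\rho_\ve(t,\cdot)\}\Big)<\infty
\end{equation}
converges in $\L^1_{loc}$, then its limit is entropy admissible.
\end{itemize}}

For kernels with bounded range, the counterexample needs no preparation of the data.

\medskip\noindent{\bf Theorem 2.} {\it Let $w$ satisfy {\bf(A1)} and have compact support.
If $w$ is not nonincreasing, there exist horizons, a flux satisfying {\bf(A2)}, and a
Riemann datum independent of $\ve$, with the following property. The solutions of
\eqref{NL} satisfy \eqref{BV} and converge in $\L^1_{loc}$ to a weak solution of
\eqref{CL} which is not entropy admissible.}

\medskip
The new content of these theorems is the necessity of (i). The proof of
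(i)$\Rightarrow$(ii) adapts the argument of \cite{KP}, itself in the spirit of
\cite{BaS}, to fluxes that are nonlinear in $\rho$. For the converse we first design a
time-periodic solution, and then find a flux for it by a one-sided version of
McShane's extension formula \cite{McS}.

The counterexamples can be given a traffic interpretation. If $\rho$ solves \eqref{NL}, then
$\tilde\rho(t,x)=\frac12+\beta\rho(\gamma t,x+t)$ solves an equation of the same type,
with flux
\[
1-\tilde\rho+\beta\gamma\,
F\Big(\tfrac{\tilde\rho-1/2}{\beta},\tfrac{\tilde q_1-1/2}{\beta},\ldots,
\tfrac{\tilde q_n-1/2}{\beta}\Big).
\]
For small $\beta,\gamma>0$ the density remains in $[\frac14,\frac34]$. On this range the
speed of the cars is positive, strictly decreasing in $\tilde\rho$, and nonincreasing in
every average.

The necessity refers to the whole class (A2). Our fluxes depend on the kernel, use several
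horizons, and are nonlinear in $\rho$. We do not decide which non-monotone kernels
are admissible for the special flux $\rho\,v(q)$.

\section{Proof of sufficiency}\label{s2}

\step1 Call $|w|_{BV}$ the total variation of $w$. By (A1), the limit $w(0+)$ exists and
$w(\infty)=0$. If $\phi$ is bounded and Lipschitz, an integration by parts gives
\begin{equation}\label{ibp}
A_h\phi'(x)=-\frac1h\int_0^\infty\big[\phi(x+hs)-\phi(x)\big]\,dw(s),
\qquad |A_h\phi'|\le\frac{2|w|_{BV}}h\,\|\phi\|_{\L^\infty}.
\end{equation}
Applying this to differences of translates, we see that $A_hu_x$ is Lipschitz in $(t,x)$
whenever $u$ is.

By a \emph{solution} of \eqref{NL} we mean $\rho=u_x$, where $u$ is Lipschitz on every strip
$[0,T]\times\R$ and is a viscosity solution of
\begin{equation}\label{HJ}
u_t+F\big(u_x,q(t,x)\big)=0,\qquad q_i=A_{\ve h_i}u_x .
\end{equation}
The solutions built in Sections \ref{s3} and \ref{s4} are piecewise regular, and their jumps
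satisfy Oleinik's condition for $F(\cdot,q)$. Hence they are also entropy solutions of
\eqref{NL} in the usual sense.

We use two classical facts. First, let $H(t,x,r,p)$ be continuous, Lipschitz in $(x,r,p)$,
and nondecreasing in $r$. Then $u_t+H(t,x,u,u_x)=0$ has a viscosity solution for
Lipschitz data, and the comparison principle holds \cite{Ba}. Second, if $f$ and $u(0,\cdot)$
are Lipschitz and $u$ is the viscosity solution of $u_t+f(u_x)=0$, then $u_x$ is the
entropy solution of \eqref{CL}; see \cite{KR} and \cite[Section 3]{KP}.

\step2 For every kernel satisfying (A1), the Cauchy problem for \eqref{HJ} with a Lipschitz
datum $\bar u$ has a unique solution. Indeed, consider continuous functions $\tilde u$ on
$[0,T]\times\R$ with $\tilde u-\bar u$ bounded and
$\|\tilde u_x(t,\cdot)\|_{\L^\infty}\le e^{Ct}\|\bar u'\|_{\L^\infty}$. Let $u$ solve the
local equation obtained by taking $q_i=A_{\ve h_i}\tilde u_x$. If $C=C(\ve)$ is large,
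\eqref{ibp} and comparison with translates show that $u$ lies in the same class.
By \eqref{ibp} and comparison again, $\tilde u\mapsto u$ is a contraction for the norm
$\sup e^{-2Ct}|u|$. The same estimate gives uniqueness among all Lipschitz solutions.

\step3 In the rest of this section $w$ is nonincreasing. Then $q_i=J_i[u]-\lambda_iu$,
where $\lambda_i=w(0+)/(\ve h_i)$ and $J_i$ is the convolution with a positive measure
of mass $\lambda_i$. Let $u,\tilde u$ be two solutions with bounded difference and
$u(0,\cdot)\le\tilde u(0,\cdot)$. Set $m(t)=\sup_x(u-\tilde u)_+$. By (A2),
\[
u_t+F\big(u_x,J[\tilde u]-\lambda u\big)\le C\,m(t),\qquad
\tilde u_t+F\big(\tilde u_x,J[\tilde u]-\lambda\tilde u\big)=0 .
\]
With $J[\tilde u]$ regarded as given, the comparison principle yields
$m(t)\le C\int_0^tm$. Hence $u\le\tilde u$. Comparing a solution with its translates,
we conclude that $\|\rho_\ve(t,\cdot)\|_{\L^\infty}\le\|\bar\rho_\ve\|_{\L^\infty}$.

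\step4 In the setting of (ii), the primitives $u^\ve$, normalized by $u^\ve(0,0)=0$,
are thus uniformly Lipschitz. Let $u$ be a locally uniform limit of a subsequence.
Assume that $\vp$ is smooth and $u-\vp$ has a strict local maximum at $P_0=(t_0,x_0)$,
with $t_0>0$. Then $u^\ve-\vp$ attains its maximum over a fixed ball at points
$(t_\ve,x_\ve)\to P_0$. Fix $r>0$. For small $\ve$, the function
\[
\phi(s)=(u^\ve-\vp)(t_\ve,x_\ve+\ve h_is)-(u^\ve-\vp)(t_\ve,x_\ve)
\]
is nonpositive on $[0,r]$. Therefore
$\int_0^rw\,\phi'\,ds=w(r)\phi(r)-\int_{]0,r]}\phi\,dw\le0$.
Letting $\ve\to0$ and then $r\to\infty$, we obtain
$\limsup q_i(t_\ve,x_\ve)\le\vp_x(P_0)$.

Since $\vp_t+F(\vp_x,q)\le0$ at $(t_\ve,x_\ve)$, by (A2) it follows that
$\vp_t+f(\vp_x)\le0$ at $P_0$. Local minima are treated in the same way. Hence $u$ is the
unique viscosity solution of $u_t+f(u_x)=0$ with $u_x(0,\cdot)=\bar\rho$. This proves
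(i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) follows by extracting a
subsequence along which the initial data converge weakly$^*$. \qed

\section{Proof of necessity}\label{s3}

From now on $w$ is not nonincreasing. We take $\ve=1$, set $G=-F$, and write
\eqref{HJ} as
\begin{equation}\label{HG}
u_t=G(u_x,q),\qquad q_i=A_{h_i}u_x .
\end{equation}
We call $G$ \emph{monotone} if $-G$ satisfies (A2).

All functions $u$ below are locally minima of finitely many $\mathcal C^1$ functions.
A \emph{jet} of $u$ at a point $P$ is a triple $(\tau,p,q(P))$, where $(\tau,p)$ is a convex
combination of the gradients of those functions that attain the minimum at $P$.
The jet is \emph{regular} if all these gradients coincide. Then $u$ is a viscosity solution
of \eqref{HG} provided that
\begin{equation}\label{jet}
\tau\le G(p,q)\quad\hbox{for all jets, with equality for regular jets.}
\end{equation}
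Along a corner of $u$, this is Oleinik's condition.

\medskip\noindent{\bf Proposition.} {\it There exist horizons $h_i$, constants $S,R>0$,
a monotone function $G$, and a function $u$ satisfying \eqref{jet}, such that:
\begin{itemize}
\item[(a)] $|G(p,q)|\le(S-|p|)_+$ and $G(0,0)<0$.
\item[(b)] $u$ is $2\pi$-periodic in $t$, $|u_t|\le1$, and $u_x(t,\cdot)$ has uniformly
bounded variation.
\item[(c)] For $|x|\ge R$ one has $u_t=0$ and $u_x\,\mathrm{sign}\,x\le-S$, with equality
when $|x|$ is large.
\end{itemize}}

The Proposition completes the proof of Theorem 1. Indeed, the functions
$\rho_\ve(t,x)=u_x(t/\ve,x/\ve)$ solve \eqref{NL}, satisfy \eqref{BV}, and converge in
$\L^1_{loc}$ to $-S\,\mathrm{sign}\,x$. A stationary downward jump from $S$ to $-S$ is
admissible only if $f\le f(\pm S)$ on $[-S,S]$; see \cite{Daf}. Here $f(\pm S)=0<f(0)$,
so (iii) fails.

The function $u$ has three parts. An oscillator at the origin, sustained by the defect of
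monotonicity, emits waves in both directions. These waves are weakly damped, and are finally
absorbed by two shocks. Far ahead lies a motionless gap in the traffic, whose only role is
to make the position $x$ readable from the averages.

Given two points $P=(t,x)$ and $P'=(t',x')$, we write $\Delta g=g(P)-g(P')$. In this section
$|\Delta t|$ is the distance in $\R/2\pi\mathbb Z$. For two jets we set
\[
d\doteq|p-p'|+\sum_i(q_i-q_i')_+\,.
\]
New horizons will be added as the proof proceeds; this can only increase $d$. The letters
$c,C$ denote positive constants which may change from line to line.

\step1 \emph{The oscillator.} Choose continuity points $0<s_1<s_2$ of $w$ with
$w(s_1)<w(s_2)$. Let $h_1=1$ and let $h_2$ be large. Take a smooth even function $\theta_0$
with $\theta_0(0)=0$. On $\R_+$ it increases by $\pi$, $\pi$, $3\pi/2$ across three short
intervals around $s_1$, $s_2$, $h_2s_2$, and it is constant elsewhere.
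Thus $e^{-i\theta_0}$ takes in turn the values $1,-1,1,i$. Define
\[
\omega_j(x)\doteq\int_0^\infty w(y/h_j)\,\big(e^{-i\theta_0}\big)'(x+y)\,dy,\qquad j=1,2 .
\]
Recall that $w(0+)$ exists and $w(\infty)=0$. By taking $h_2$ large and the intervals short,
we can make $\omega_1(0)$ and $\omega_2(0)$ arbitrarily close to
\[
2\big(w(s_2)-w(s_1)\big)>0\qquad\hbox{and}\qquad(i-1)\,w(s_2),
\]
respectively. Hence there is $x_0>0$ such that, for $|x|\le x_0$, we have $\theta_0=0$,
the numbers $\omega_1,\omega_2$ are linearly independent over $\R$, and
$i=\alpha_1\omega_1+\alpha_2\omega_2$ with continuous coefficients $\alpha_j(x)>0$.

Let $U^0=\cos(t-\theta_0(x))$. For $|x|\le x_0$ we have $U^0_t=l_1+l_2$, where
\[
l_j\doteq\alpha_j\,\mathrm{Re}(\omega_je^{it})=\alpha_jh_j\,A_{h_j}U_x^0 .
\]
By linear independence, $|l_1|+|l_2|\ge c$, and $|\Delta l_1|+|\Delta l_2|\ge c|\Delta t|$
when $x=x'$. Using the identity $r=2r_+-|r|$, for $|x|\le x_0$ and $x'=x$ we obtain
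\begin{equation}\label{osc}
U^0_t+c\le C\sum_{j=1,2}\big(A_{h_j}U^0_x\big)_+\,,\qquad
\Delta U^0_t+c|\Delta t|\le C\sum_{j=1,2}\big(\Delta A_{h_j}U^0_x\big)_+\,.
\end{equation}

\step2 \emph{The waves.} Fix $x_1>x_0$ beyond the support of $\theta_0'$. Let $\theta_1$ be smooth
and even, with $\theta_1(0)=0$, $\theta_1'>0$ for $x>0$, and $\theta_1'=1$ for $x\ge x_1$.
Let $b$ be smooth and bounded, with $b=1$ on $]-\infty,-3]$ and $b'>0$ on $]-3,\infty[$.
For $0<\nu\le1$, call $\Phi_r$ the flow of $\dot y=-\nu b(y)$, and define
\[
\theta\doteq\theta_0+\nu\theta_1,\qquad
U(t,x)\doteq\Phi_{\theta(x)}\big(\cos(t-\theta(x))\big).
\]
Then $U$ is smooth, $|U_t|\le1$, and
\begin{equation}\label{tr}
U_t=-\nu\,b(U)-\frac{U_x}{\theta'(x)}\qquad(x\ne0).
\end{equation}
Choose $S\ge1$, independent of $\nu$, such that $|U_x|\le S-1$. Choose
$x_2\ge x_1+1/\nu$ such that $U\le-3$ for $|x|\ge x_2$. Finally, set
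\[
V(t,x)\doteq\min\{U(t,x),\ m-S|x|\}.
\]
For $m$ large, $V(t,\cdot)$ has exactly one corner on each side of the origin.
The corners move with speed $\le1$ and remain in a region $x_2+2<|x|<R$.

As $\nu\to0$, we have $V\to U^0$ in $\mathcal C^2$ on bounded sets, while $|V_x|\le S$ and
$|V_t|\le1$ everywhere. Hence $A_{h_j}(V-U^0)_x\to0$ uniformly for $|x|\le x_0$.
The Lipschitz constant of this function with respect to $t$ also tends to zero.
This follows by dominated convergence from \eqref{ibp}, applied to
$\phi=(V-U^0)(t,\cdot)-(V-U^0)(t',\cdot)$.

We fix $\nu$ so small that \eqref{osc} holds with $V$ in place of $U^0$, and $U\ge-2$
for $|x|\le x_1+1$. In the next step, $d$ is computed from $V$.

\step3 \emph{Damping can be expressed through the averages.} We claim that, for every $\eta>0$, there
is a finite combination $\tilde w(y)=\sum c_ih_i^{-1}w(y/h_i)$, with $c_i>0$, such that
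\begin{equation}\label{one}
\int_0^1|\tilde w-1|\,dy\le\eta,\qquad\sup_{[1,2R]}|\tilde w-1|\le\eta .
\end{equation}
Indeed, for $0<\gamma<1$,
\[
\int_0^\infty w(\lambda y)\lambda^{\gamma-1}\,d\lambda=C_\gamma\,y^{-\gamma},\qquad
0<C_\gamma<\infty .
\]
As $\gamma\to0$, $y^{-\gamma}\to1$ in both norms in \eqref{one}. For fixed $\gamma$, the
integral over $[1/\Lambda,\Lambda]$ converges to the full integral in both norms as
$\Lambda\to\infty$. Its Riemann sums converge uniformly in $y$, because the variation
of the integrand on $[1/\Lambda,\Lambda]$ is bounded uniformly in $y$. This proves the claim.

Let $x=x'$, with $x_0\le|x|\le x_2+1$. The function $\phi=V(t,\cdot)-V(t',\cdot)$ is supported in
$[-R,R]$. It satisfies $\|\phi'\|_{\L^1}\le C|\Delta t|$, and $|\phi'|\le C|\Delta t|$ on $[x,x+1]$.
Since $\int_0^\infty\phi'(x+y)\,dy=-\Delta V$, from \eqref{one} we deduce
\[
-\Delta V\le\sum_ic_i\,\Delta A_{h_i}V_x+C\eta|\Delta t|,
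\]
with $C$ independent of $\eta$.

At a fixed $x$, the pair $(U,U_t)$ determines $\cos(t-\theta)$ and $\sin(t-\theta)$ in a
Lipschitz way. By \eqref{tr}, the same is true of $(U,U_x)$. Thus
$c|\Delta t|\le|\Delta V|+|\Delta V_x|$, and so
\[
-\Delta V+c|\Delta t|\le2(-\Delta V)_++|\Delta V_x| .
\]
We fix $\eta$ small and add the corresponding $h_i$ to our horizons. This gives
\begin{equation}\label{M2}
-\Delta V+c|\Delta t|\le Cd\qquad\hbox{if }x=x',\quad x_0\le|x|\le x_2+1 .
\end{equation}
For $|x|\le x_1+1$, the derivative $b'$ is bounded below by a positive constant on the range of $U$.
Hence \eqref{tr} and \eqref{M2}, together with \eqref{osc} for $|x|\le x_0$, yield
\begin{equation}\label{M1}
\Delta V_t+c|\Delta t|\le Cd\qquad\hbox{if }x=x',\quad|x|\le x_1+1 .
\end{equation}
The horizons chosen so far will be called \emph{short}.

\step4 \emph{Position can be expressed through the averages.} Take a smooth $\psi\ge0$ which rises
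from $0$ to $1$ near $s_1$ and falls back to $0$ near $s_2$, so that $\int w\psi'\,ds<0$. Since
\[
\int_0^\infty\!\!\int_0^\infty w(s)\psi'(\lambda s)\,ds\,\frac{d\lambda}\lambda
=\int_0^\infty\frac{\psi(y)}{y^2}\,dy>0,
\]
there is also $\lambda>0$ with $\int w(s)\psi'(\lambda s)\,ds>0$. For $1\ll K\ll D$, define
\[
u\doteq V+\Psi,\qquad\Psi(x)\doteq-K\int_{-\infty}^x\psi(y/D)\,dy,
\]
and add the two horizons $D$ and $\lambda D$. From now on, $q_i$ and $d$ refer to $u$.
For $D$ large we have $u=V$ on $[-R,R]$, and (b), (c) hold. Moreover, on $[-R,R]$,
\[
\frac d{dx}A_D\Psi'\ge\frac{cK}D,\qquad\frac d{dx}A_{\lambda D}\Psi'\le-\frac{cK}D .
\]
By \eqref{ibp}, the contribution of $V$ to these two averages has Lipschitz constant $\le C/D$.
One of the two averages of $\Psi'$ is larger at $x$ than at $x'$. Therefore
$cK|\Delta x|\le D\,d+C(|\Delta t|+|\Delta x|)$, and for $K$ large
\begin{equation}\label{rul}
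|\Delta x|\le\frac CK\big(|\Delta t|+D\,d\big)\qquad\hbox{if }|x|,|x'|\le R .
\end{equation}
Here $C$ does not depend on $K,D$.

The contribution of $\Psi$ to the short averages is independent of $t$. Its Lipschitz constant is
$\le CK/D\le C$, and it tends to zero uniformly on $[-R,R]$ as $D\to\infty$. In particular,
\eqref{M2} and \eqref{M1} hold for $u$, with only short averages on the right.

Now let $|x'|\le x_2+2$. Apply these two inequalities to the points $(t,x)$ and $(t',x)$, and then
move the second point to $(t',x')$. The resulting error is at most $C|\Delta x|$, with $C$
independent of $K,D$. Fix $K$ so large that, by \eqref{rul}, this error is absorbed by the
margin $c|\Delta t|$ and by a multiple of $d$. Then fix $D$ large. For all $|x'|\le x_2+2$ we obtain
\begin{equation}\label{MM}
\Delta u_t\le Cd\quad\hbox{if }|x|\le x_1+1,\qquad\qquad
-\Delta u\le Cd\quad\hbox{if }x_0\le|x|\le x_2+1 .
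\end{equation}
Taking $K$ and $D$ large enough, we can also assume that the first inequality in
\eqref{osc} holds for $u$, and that there is $d_0\in\,]0,1[$ such that
\begin{equation}\label{near}
|x|,|x'|\le R,\quad d\le d_0\qquad\Longrightarrow\qquad|\Delta x|\le1/2 .
\end{equation}

\step5 \emph{Two inequalities for jets.} Jets at points beyond the two corners will be called
\emph{outer}. They satisfy $\tau=0$ and $|p|\ge S$. Since $|U_t|\le1$ and $|U_x|\le S-1$,
every jet satisfies
\begin{equation}\label{tau}
|\tau|\le\min\{1,\ (S-|p|)_+\}.
\end{equation}
Every jet with $x\neq0$ which is not outer satisfies
\begin{equation}\label{trj}
\tau\le-\nu\,b(u)-\frac p{\theta'(x)},
\end{equation}
with equality if it is regular. This follows from \eqref{tr}. At the corners one also uses that
$b=1$, $\theta'=\pm\nu$, and that the gradient $(0,\mp S)$ satisfies \eqref{trj}.

We claim that there are constants $\kappa,C>0$ such that, for every jet $(\tau,p,q)$ and every
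regular jet $(\tau',p',q')$,
\begin{equation}\label{key}
\tau-\tau'\le Cd,\qquad\qquad\tau+\kappa\le C\Big(|p|+\sum_i(q_i)_+\Big).
\end{equation}
The second inequality follows from \eqref{osc} if $|x|\le x_0$, from $|p|\ge S$ if the jet is outer,
and from \eqref{trj} in the remaining case.

For the first one, since $|\tau-\tau'|\le2$, we can assume $d\le d_0$. If the regular jet
is outer, then \eqref{tau} gives $\tau-\tau'\le|p-p'|$. Otherwise $|p'|\le S-1$, and since $d<1$
neither jet is outer. Thus $|\Delta x|\le1/2$ by \eqref{near}. If $|x|\le x_1+1$, we use the first
inequality in \eqref{MM}. If $|x|>x_1+1$, then $\theta'(x)=\theta'(x')=\pm\nu$, and \eqref{trj} gives
\[
\tau-\tau'\le\nu\big[b(u(P'))-b(u(P))\big]+\frac{|p-p'|}\nu .
\]
For $|x|\le x_2+1$ the bracket is $\le Cd$, by the second inequality in \eqref{MM}.
For $|x|>x_2+1$ it vanishes. This proves \eqref{key}.

\step6 \emph{The flux.} With the constants in \eqref{key}, define
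\[
G_0(p,q)\doteq\min\Big\{-\kappa+C\Big(|p|+\sum_i(q_i)_+\Big),\ \
\inf\Big[\tau'+C\Big(|p-p'|+\sum_i(q_i-q_i')_+\Big)\Big]\Big\},
\]
where the infimum is taken over all regular jets. This function is finite and monotone,
and $G_0(0,0)\le-\kappa$. By \eqref{key}, it satisfies \eqref{jet}. Let $G(p,q)$ be the
projection of $G_0(p,q)$ on the interval $\big[-(S-|p|)_+,\,(S-|p|)_+\big]$.
Then $G$ is monotone and (a) holds. By \eqref{tau}, the property \eqref{jet} is preserved.
This proves the Proposition, and Theorem 1. \qed

\section{Proof of Theorem 2}\label{s4}

We shall reach the periodic solution of Section \ref{s3} in finite time, starting from Riemann
data. This is easy if the flux may depend on $(t,x)$. To remove that dependence, we
let two strong fronts run ahead. The averages that see these fronts serve as clocks.

Let $G,u,S,R,h_i$ be as in the Proposition, and let $\ell$ be the right endpoint of the support of $w$.
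Fix a continuity point $s_*\in\,]\ell/2,\ell[$ with $w(s_*)>0$. Choose $T_0\ge20$ such that
\begin{equation}\label{T0}
w(s_*r/T_0)\ge w(s_*)/2\qquad\hbox{for }|r-T_0|\le8 .
\end{equation}
Set $T=T_0+3$ and $\mu=8T+2$. In this section $|\Delta P|\doteq|t-t'|+|x-x'|$.

\step1 Take $S_1>\|u_x\|_{\L^\infty}$ and let $u^*=\min\{u,\ m_1-S_1|x|\}-m_2$. The constant
$m_1$ is chosen so that the two new corners lie in the region $|x|>R+\ell\max_ih_i$, and $m_2$ so that
$u^*\le0$. The averages $q_i^*=A_{h_i}u_x^*$ coincide with those of $u$ for $|x|\le R$. Elsewhere
$\tau=0$ and $|p|\ge S$. Hence $u^*$ satisfies \eqref{jet} as well. Fix $R_1$ such that the new corners lie
in $]-R_1,R_1[$, and fix
\[
\sigma>\max\{1,\ \mu R_1,\ 4\,\mathrm{Lip}(G)\}.
\]
Let $\chi_1(t)$ and $\chi_2(t)$ be smooth and nondecreasing. They rise from $0$ to $1$ on
$[T_0-1,T_0]$ and on $[T_0,T_0+1]$, respectively. For $P=(t,x)$ with $|x|\le\sigma$, define
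\[
H(P,p,q)\doteq\chi_1'\,u^*(P)+\chi_1(1-\chi_2)\,G\Big(\frac p{\chi_1},q^*(P)\Big)
+\chi_2\,G(p,q)+\frac\sigma4\big(|p|-\chi_1S_1\big)_+\,.
\]
The second term is zero when $\chi_1=0$. The function $H$ is monotone in $(p,q)$, and its Lipschitz
constant in $p$ is $\le\sigma/2$. Since $G$ is bounded and vanishes for $|p|\ge S$, there is $L$ such that
\begin{equation}\label{HL}
|H(P,p,q)-H(P',p,q)|\le L\min\{1,|\Delta P|\}.
\end{equation}
The left side is zero if $t,t'\le T_0-1$, or if $t,t'\ge T_0+1$.

\step2 \emph{The solution.} Let $B\ge84\,\sigma L$ be a large constant, and set $M=\mu B/\sigma$.
Let $Z\in\mathcal C^1(\R)$ be the convex function with
\[
Z'=-B\ \hbox{ on }]-\infty,T_0-3],\qquad Z''=B/6\ \hbox{ on }]T_0-3,T[\,,\qquad
Z=0\ \hbox{ on }[T,\infty[\,.
\]
Write $a=t-x/\sigma$ and $W=\chi_1u^*+Z(a)$. For constants $1\ll N_1\ll N_2$, define
\begin{equation}\label{uh}
\hat u\doteq\min\{W,\ Z(0)-M|x|\}-N_1\Big(x-\frac{\sigma t}2\Big)_+-N_2\,(x-2\sigma t)_+\,.
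\end{equation}
The initial density $\hat u_x(0,\cdot)$ equals $M$ for $x<0$ and $-M-N_1-N_2$ for $x>0$.

Call $\A$ the set where $t>0$ and $W\le Z(0)-M|x|$. For $B$ large, both
$Z(0)-Z(a)$ and $\chi_1|u^*|$ are at most $B\min\{t,T\}+B|x|/\sigma$. By the choice of $\mu$,
this implies
\begin{equation}\label{Ab}
|x|\le\frac\sigma4\min\{t,1\}\qquad\hbox{on }\A .
\end{equation}
For $B$ large we also have $|W_t|\le2B$ and $|W_x|\le2B/\sigma$ on $\A$. Each time section of $\A$ is
an interval with the origin in its interior. For $t\ge T_0-1$ this interval contains $[-R_1,R_1]$ in
its interior, because there $Z(0)-Z(a)\ge B>MR_1$.

\step3 \emph{A flux depending on $(t,x)$.} For $P\in\A$, set
\[
E(P,p,q)\doteq Z'(a)+H\Big(P,\ p+\frac{Z'(a)}\sigma,\ q+\zeta(a)\Big),\qquad
\zeta_i(a)\doteq\frac1\sigma\int_0^\ell w(s)\,Z'\Big(a-\frac{h_is}\sigma\Big)ds .
\]
We claim that the jets of $\hat u$ at points $P\in\A$ satisfy $\tau\le E(P,p,q)$, with equality
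for regular jets.

In the interior of $\A$, a jet has the form
$\tau=Z'+\chi_1'u^*+\chi_1\tau^*$, $p=\chi_1p^*-Z'/\sigma$, where $(\tau^*,p^*)$ comes from a
jet of $u^*$. If $t\ge T_0$ and $|x|\le R$, then $q+\zeta=q^*$. If $|x|>R$, then $|p^*|\ge S$, and $G$
vanishes regardless of its second argument. In all cases
$E=Z'+\chi_1'u^*+\chi_1G(p^*,q^*)$, and the claim follows from \eqref{jet} for $u^*$.

On the lateral boundary of $\A$ we have $W_t=Z'+\chi_1'u^*\le0$. Moreover, $p$ lies between
$W_x=\mp\chi_1S_1-Z'/\sigma$ and $\mp M$. Hence $E=W_t+\frac\sigma4|p-W_x|$, while
\[
\tau\le W_t+\frac{2B}{M-2B/\sigma}\,|p-W_x|\le W_t+\frac\sigma4\,|p-W_x| .
\]
This proves the claim.

\step4 \emph{The clocks.} Let $\sigma_1=\sigma/2$, $\sigma_2=2\sigma$, and $a_j=t-x/\sigma_j$.
Add the two horizons $k_j=\sigma_jT_0/s_*$, and set
\[
y_j\doteq\frac1{N_j}A_{k_j}\hat u_x,\qquad\delta\doteq(\Delta y_1)_++(\Delta y_2)_+\,,\qquad
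I(r)\doteq-\int_{s_*r/T_0}^\infty w\,ds .
\]
By \eqref{uh}, on $\A$ we have
\[
y_1=I(a_1)+\frac{N_2}{N_1}I(4a_2)+e_1,\qquad y_2=I(a_2)+e_2 .
\]
The terms $e_j$ are as small as we wish, both uniformly and in Lipschitz norm, if $N_1$ and
$N_2/N_1$ are large. Notice that $I(4a_2)=0$ when $a_2\ge T_0/2$. By \eqref{T0}, $I$ is
nondecreasing, with $I'\ge c>0$ on $[T_0-8,T_0+8]$. By \eqref{Ab}, $|a_j-t|\le1/2$ and $|a-t|\le1/4$ on $\A$.

Let $P,P'\in\A$ with $t,t'\in[T_0-7,T_0+7]$. Then
$c(\Delta a_j)_+\le(\Delta y_j)_++|\Delta e_j|$. Since $a=\frac13a_1+\frac23a_2$ and
$|\Delta P|\le2\sigma(|\Delta a_1|+|\Delta a_2|)$, we have
\[
\Delta a+\frac{|\Delta P|}{6\sigma}\le2(\Delta a_1)_++2(\Delta a_2)_+\,.
\]
Therefore, for $N_1$ and $N_2/N_1$ large,
\begin{equation}\label{clock}
\Delta a+\frac{|\Delta P|}{7\sigma}\le C\delta .
\end{equation}

\step5 We now prove that, for all $P,P'\in\A$ and all $(p,q)$,
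\begin{equation}\label{EE}
\Delta E\doteq E(P,p,q)-E(P',p,q)\le C\delta .
\end{equation}
Observe that $\Delta E\le C\min\{1,|\Delta P|\}$, uniformly in $(p,q)$.

Suppose first that $a\le a'$, where $a'=t'-x'/\sigma$. The functions $Z'$ and $\zeta_i$ are
nondecreasing, and $H$ has the properties stated in Step 1. Hence $\Delta E$ is at most
$-\frac12(Z'(a')-Z'(a))$ plus a difference of the form \eqref{HL}. If $t,t'\le T_0-1$ or
$t,t'\ge T_0+1$, this gives $\Delta E\le0$. Otherwise $a'>T_0-2$ and $a<T_0+2$, so that
\begin{equation}\label{gain}
\Delta E\le L\min\{1,|\Delta P|\}-\frac B{12}\min\{1,a'-a\}.
\end{equation}
In particular, $\Delta E\le0$ whenever $a\le a'-1$.

The function $E(P,\cdot,\cdot)$ equals a fixed function $E^-$ for $t\le T_0-4$. For $t\ge T_0+5$ it equals
\[
E^+(p,q)=G(p,q)+\frac\sigma4(|p|-S_1)_+\,.
\]
By the previous paragraph, $E^-\le E(P,\cdot,\cdot)\le E^+$ for all $P\in\A$. It thus suffices to prove
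\eqref{EE} when $t>T_0-4$, $t'<T_0+5$, and $a>a'-1$.

If $t\ge t'+2$, the interval $[a_2(P'),a_2(P)]$ meets $[T_0-8,T_0+8]$ in a set of length $\ge1$.
Then $\Delta y_2\ge c$, and \eqref{EE} holds. Otherwise $|t-t'|<2$, and \eqref{clock} applies.
If $a\ge a'$, it gives $|\Delta P|\le C\delta$, hence \eqref{EE}. If $a'-1<a<a'$, it gives
$|\Delta P|\le7\sigma(a'-a)+C\delta$. Then either $\Delta E\le0$, or \eqref{EE} follows from
\eqref{gain}, because $B\ge84\,\sigma L$.

\step6 \emph{The autonomous flux.} With the constant in \eqref{EE}, define
\[
\widehat G_0(p,q,y)\doteq\min\Big\{E^+(p,q),\ \inf_{P'\in\A}\Big[E(P',p,q)
+C\sum_{j=1,2}\big(y_j-y_j(P')\big)_+\Big]\Big\}.
\]
This function is monotone. By \eqref{EE}, we have $\widehat G_0(p,q,y(P))=E(P,p,q)$ for $P\in\A$.
Let $\widehat G_1$ be the projection of $\widehat G_0$ on the interval
$\big[-\sigma(M-|p|)_+,\,\sigma(M-|p|)_+\big]$, and set
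\[
\widehat G\doteq\widehat G_1+\frac\sigma2\,(-M-p)_++\frac{3\sigma}2\,(-M-N_1-p)_+\,.
\]
Then $\hat u$ satisfies \eqref{jet} for $\widehat G$. On $\A$ this follows from Step 3. The projection
does no harm, because $|\tau|\le2B\le\sigma(M-|p|)$ in the interior of $\A$, and $\tau\le0$ on its lateral
boundary. Outside $\A$ we have $|p|\ge M$, and \eqref{uh} shows that $\tau=\widehat G$ for every jet.

Take $F=-\widehat G$, regarded as a function of the density and of the averages with horizons
$h_i,k_1,k_2$. It satisfies (A2). By the uniqueness proved in Section \ref{s2}, the solution of \eqref{NL}
with the Riemann datum $\hat u_x(0,\cdot)$ is $\rho_\ve(t,x)=\hat u_x(t/\ve,x/\ve)$.
These functions satisfy \eqref{BV}. By \eqref{Ab}, they converge in $\L^1_{loc}$ to
\[
\rho(t,x)=\begin{cases}
M&\hbox{if }x<0,\\
-M&\hbox{if }0<x<\sigma t/2,\\
-M-N_1&\hbox{if }\sigma t/2<x<2\sigma t,\\
-M-N_1-N_2&\hbox{if }x>2\sigma t .
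\end{cases}
\]
All three jumps satisfy the Rankine--Hugoniot condition for $f$. However, $f(\pm M)=0$, while
$\widehat G_0(0,0,0)\le E^+(0,0)=G(0,0)<0$ implies $f(0)>0$. Hence the jump at $x=0$ is not
entropy admissible. \qed

\end{document}
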